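\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ggm}{G/\Gamma}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Bounded orbits of diagonalizable flows]{Bounded orbits of diagonalizable flows on $\SL_n(\RR)/\SL_n(\ZZ)$: an elementary proof}
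\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that, for every diagonalizable flow on $\SL_n(\RR)/\SL_n(\ZZ)$, the points with bounded orbits form a hyperplane absolute winning set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
Let $\Gamma$ be a lattice in a Lie group $G$, and let $F=\{g_t:t\in\RR\}$ be a one-parameter subgroup of $G$ which is not relatively compact. Put $F^+=\{g_t:t\ge0\}$ and
\begin{equation*}
E(F):=\{\Lambda\in\ggm: F\Lambda\text{ is bounded}\},
\end{equation*}
and define $E(F^+)$ in the same way. For Ad-diagonalizable $F$, Kleinbock and Margulis \cite{KM} showed that $E(F)$ has full Hausdorff dimension in every nonempty open set. An, Guan and Kleinbock \cite[Conjecture 7.1]{AGK} conjectured that it is even hyperplane absolute winning (HAW), a property which survives countable intersections.

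This paper concerns the space of unimodular lattices in $\RR^n$, so from now on
\begin{equation*}
G=\SL_n(\RR),\qquad \Gamma=\SL_n(\ZZ),\qquad n\ge2.
\end{equation*}
The cases $n=2$ and $n=3$ of the conjecture are in \cite{KW} and \cite{AGK}. For general $n$, Guan and W.~Wu \cite[Theorem 1.2]{GW} proved it for those diagonalizable $F$ for which the eigenvalues $\lambda_1,\dots,\lambda_n$ of $g_1$ satisfy
\begin{equation}\label{e:tame}
\#\{i:|\lambda_i|<1\}=1\quad\text{and}\quad\#\{i:|\lambda_i|=\max_j|\lambda_j|\}\ge n-2.
\end{equation}
Recently C.~Wu \cite{Wu2} settled the conjecture for all Lie groups. Our aim is a simpler proof of the theorem of Guan and Wu. The argument never uses \eqref{e:tame}, so we omit this condition.

\begin{theorem}\label{main1}
If $F\subset G$ is diagonalizable over $\CC$, then $E(F)$ is HAW on $\ggm$.
\end{theorem}

The second main theorem of \cite{GW} comes out of the same proof, again without \eqref{e:tame}.

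\begin{theorem}\label{main2}
Let $F\subset G$ be diagonalizable over $\CC$, and let
\begin{equation*}
H(F^+)=\Big\{h\in G:\lim_{t\to+\infty}g_t^{-1}hg_t=\Id\Big\}
\end{equation*}
be its expanding horospherical subgroup. For every $\Lambda\in\ggm$, the set $\{h\in H(F^+):h\Lambda\in E(F^+)\}$ is HAW on $H(F^+)$.
\end{theorem}

Both statements are contained in \cite{Wu2}; what is new here is the proof. Besides linear algebra and the formal properties of HAW sets, it uses only Mahler's criterion and the covolume inequality \eqref{e:submod}. Alice's strategy is given directly in the hyperplane absolute game.

\subsection{Connection to earlier work}
By \cite{Da,Kl}, bounded diagonal orbits are tied to the sets $\Bad(\br)$ of weighted badly approximable vectors, and the earlier proofs grew out of the study of these sets. The proof in \cite{GW} follows \cite{An,AGK,GY}. It attaches a rational hyperplane and a rational line to each rational point and each ball, and it wins the hyperplane potential game by a case analysis of their relative positions.

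A second method is due to Beresnevich, Nesharim and Yang \cite{BNY}, who showed that every $\Bad(\br)$ is HAW. C.~Wu extended it to matrices in \cite{Wu1} and to homogeneous spaces in \cite{Wu2}. It uses Borel determinacy to reduce the problem to supports of Ahlfors regular absolutely decaying measures. On such a support one plays the Cantor potential game, with the help of quantitative nondivergence for fractal measures \cite{KLW}. The hypothesis of the nondivergence theorem is checked by separate global and local estimates.

We need no auxiliary game, determinacy, fractal measure or nondivergence theorem. We ask for lower bounds on the covolumes of all rational subspaces over a whole cone of diagonal matrices, and we consider a smallest element of the cone at which one of the bounds is reached. Minimality has two consequences. First, the initial point is very close to an algebraic hypersurface determined by the offending subspace (Lemma \ref{l:near}). Second, only boundedly many subspaces can offend at a given scale and at a given dyadic distance from the flow (Proposition \ref{p:count}). So in each round Alice has to avoid the zeros of just one polynomial of bounded degree. Since the cone is explored outwards from its vertex, the only initial condition is at the identity, and no global estimate is required.

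\begin{remark}
Several ingredients come from earlier work. The idea of controlling auxiliary diagonal directions, with a threshold that weakens away from the flow, is from \cite{BNY}. The closest precedent is \cite[Section 4]{Wu1}, where a decomposable vector that is not stretched by a rank-one shear is shown to be shrunk by one of two diagonal flows, and hence to be dangerous at an earlier stage. The computation in Lemma \ref{l:near} is an infinitesimal form of that alternative. Combining \eqref{e:submod} with the weights $k(n-k)$ is a standard device in the construction of height functions \cite{EMM,EM,BQ}. Lemma \ref{l:poly} is known \cite[Section 4]{FKMS}, and its method goes back to \cite{S2,BFS}; we include a proof. The schedule in Section \ref{s:sub} is the one that Schmidt \cite{S1} used for countable intersections.
\end{remark}

\subsection{Structure of the paper}
Section \ref{s:games} recalls the game and shows how Alice avoids the zeros of a polynomial. In Section \ref{s:convert} we state Theorem \ref{main3}, the diagonal case of Theorem \ref{main2}, and attach a subspace and a polynomial to each unbounded orbit. Section \ref{s:sub} fixes the constants and distributes the cone among the rounds of the game. Theorem \ref{main3} is proved in Section \ref{s:proof}, and the two main theorems in Section \ref{s:main}.

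\section{Schmidt games}\label{s:games}

\subsection{Hyperplane absolute game}
This game, introduced in \cite{BFKRW}, is played on $\RR^d$ with a parameter $\beta\in(0,\frac13)$. Bob opens with a closed ball $B_0$ of radius $\rho_0$. Once he has played a ball $B_i$ of radius $\rho_i$, Alice deletes the $\delta$-neighborhood of an affine hyperplane, with $0<\delta\le\beta\rho_i$. Bob then plays a closed ball $B_{i+1}\subset B_i$ of radius $\rho_{i+1}\ge\beta\rho_i$ which misses the deleted set. A set $S$ is \emph{HAW} if, for every $\beta$, Alice can make $\bigcap_iB_i$ meet $S$.

If Alice's hyperplane passes through the center of $B_i$, then $\rho_{i+1}\le\rho_i/2$. Hence from any ball of radius at least $r$ she can force a ball with radius in $(\beta r,r]$. We call this \emph{waiting}.

On an open subset of $\RR^d$ the game is the same, except that $B_0$ must lie in that subset. A subset of a $C^1$ manifold is HAW if it is HAW in every chart of an atlas. The following standard facts (see \cite[Section 3]{KW} and \cite[Section 2]{AGK}) are used only in Section \ref{s:main}.

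\begin{lemma}\label{l:haw}
Let $M$ and $M'$ be $C^1$ manifolds.
\begin{enumerate}
\item The HAW property is preserved by countable intersections and by $C^1$ diffeomorphisms.
\item Given an open cover of $M$, a set $S$ is HAW on $M$ if and only if $S\cap\Omega$ is HAW on $\Omega$ for each member $\Omega$ of the cover.
\item If $S$ is HAW on $M$, then $M'\times S$ is HAW on $M'\times M$.
\end{enumerate}
\end{lemma}

\subsection{Avoiding polynomials}
We write $Z(P)$ for the real zero set of a polynomial $P$ on $\RR^d$. The distance to the empty set is $+\infty$.

\begin{lemma}[cf. {\cite[Section 4]{FKMS}}]\label{l:poly}
Given $d$, $D$ and $\beta$, there is $\theta\in(0,1)$ with the following property. If Bob's present ball has radius $\rho$ and $P\ne0$ has degree at most $D$, then in finitely many turns Alice can force a ball whose radius and whose distance from $Z(P)$ are both at least $\theta\rho$.
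\end{lemma}

\begin{proof}
After translating and rescaling, the present ball is the unit ball about $0$. Let $\|P\|$ be the sum of the absolute values of the coefficients, and normalize so that $\|P\|=1$. On the ball of radius $2$ about $0$, the norms of the gradient and the Hessian of $P$ are at most some $M=M(d,D)\ge1$. By induction on $l\le D$ we find $c_l\in(0,\frac13]$, independent of $P$, such that if $\deg P\le l$, then Alice can force a ball of radius at least $c_l$ on which $|P|\ge c_l$. The lemma then holds with $\theta=c_D/M$.

If $|P(0)|\ge\frac23$, then $|P|\ge\frac13$ on the unit ball and there is nothing to do. In particular we may take $c_0=\frac13$. Otherwise $\|\partial_iP\|\ge\frac1{3d}$ for some $i$. By induction Alice can force a ball of radius at least $c_{l-1}$ on which $|\partial_iP|\ge\gamma:=c_{l-1}/(3d)$. She waits for a ball of radius $\sigma\in(\beta r,r]$, where $r=\beta\gamma/M$. Let $L$ be the first order Taylor polynomial of $P$ at its center. Alice deletes the $\beta\sigma$-neighborhood of the hyperplane $Z(L)$. Bob's next ball has radius at least $\beta^2r$, and on it
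\begin{equation*}
|P|\ge\gamma\beta\sigma-\tfrac12M\sigma^2\ge\tfrac12\gamma\beta\sigma\ge\tfrac12\gamma\beta^2r=:c_l.\qedhere
\end{equation*}
\end{proof}

\section{Converting to a problem on covolumes}\label{s:convert}

Let $\fa=\{a\in\RR^n:\sum_ia_i=0\}$, with the norm
\begin{equation*}
|a|=\max_ia_i-\min_ia_i,
\end{equation*}
and write $e^a=\diag(e^{a_1},\dots,e^{a_n})$. Note that $|a_i|\le|a|$ for all $i$. Fix $\br=(r_1,\dots,r_n)\in\fa$ with $|\br|=1$, and put
\begin{equation*}
F_\br^+=\{e^{t\br}:t\ge0\},\qquad U=H(F_\br^+)=\Big\{\Id+\sum_{r_i>r_j}x_{ij}E_{ij}:x_{ij}\in\RR\Big\},
\end{equation*}
where the $E_{ij}$ are the matrix units. The coordinates $x_{ij}$ identify the group $U$ with a Euclidean space $\RR^d$. The distance between $u$ and $u'$ is then the Hilbert--Schmidt norm $\|u-u'\|$.

\begin{theorem}\label{main3}
For every $\Lambda\in\ggm$, the set $\{u\in U:u\Lambda\in E(F_\br^+)\}$ is HAW on $U$.
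\end{theorem}

Until the last section we fix the lattice $\Lambda\subset\RR^n$ and Bob's first ball $B_0\subset U$, of radius $\rho_0$.

\subsection{Attaching subspaces}
Call a subspace $V\subset\RR^n$ \emph{rational} if it is spanned by vectors of $\Lambda$, and let $\cV$ be the set of rational subspaces other than $0$ and $\RR^n$. For a rational $V$ of dimension $k$, let $w_V\in\bigwedge^k\RR^n$ be the wedge product of a basis of $V\cap\Lambda$. For $g\in G$, the Euclidean norm $\|gw_V\|$ is the covolume of $g(V\cap\Lambda)$ in $gV$; it equals $1$ if $V=0$ or $V=\RR^n$. Any two rational subspaces satisfy the classical inequality
\begin{equation}\label{e:submod}
\|gw_{V\cap V'}\|\,\|gw_{V+V'}\|\le\|gw_V\|\,\|gw_{V'}\|
\end{equation}
(see \cite[Lemma 5.6]{EMM}). Mahler's criterion says that a set of unimodular lattices is bounded if and only if their nonzero vectors are bounded away from $0$.

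The $w_V$ are nonzero points of the discrete sets $\bigwedge^k\Lambda$. Hence every sufficiently large $K>0$ satisfies
\begin{equation}\label{e:K}
\|uw_V\|\ge e^{-K/2}\qquad\text{for all }u\in B_0,\ V\in\cV.
\end{equation}
In this section $K$ is any such number. For $u\in U$, $a\in\fa$ and a rational $V$ of dimension $k$, define
\begin{align*}
f(a)&=K+n^{-3}\big|a-|a|\br\big|,\\
\phi_V(u,a)&=\log\|e^auw_V\|+k(n-k)f(a).
\end{align*}
Thus $f\ge K$, with equality on the ray $\{t\br:t\ge0\}$, and $\phi_0=\phi_{\RR^n}=0$. As functions of $a$, the first term of $\phi_V$ is $k$-Lipschitz and $f$ is $2n^{-3}$-Lipschitz. Since $k(n-k)\le n^2/4$, it follows that
\begin{equation}\label{e:lip}
k(n-k)f\ \text{ is $\tfrac1{2n}$-Lipschitz},\qquad\phi_V(u,\cdot)\ \text{ is $n$-Lipschitz}.
\end{equation}
We let $a$ vary in the closed cone
\begin{equation*}
\cC=\{a\in\fa:a_i\ge a_j\text{ whenever }r_i\ge r_j\},
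\end{equation*}
which contains $\br$. A triple $(u,a,V)\in B_0\times\cC\times\cV$ is called \emph{critical} if
\begin{equation}\label{e:crit}
\phi_V(u,a)=0,\quad\text{and}\quad\phi_{W}(u,b)\ge0\ \text{ for all }W\in\cV,\ b\in\cC\text{ with }|b|\le|a|.
\end{equation}

\begin{lemma}\label{l:crit}
If $u\in B_0$ and $F_\br^+u\Lambda$ is unbounded, then there is a critical triple $(u,a,V)$. Moreover, every critical triple $(u,a,V)$ satisfies:
\begin{enumerate}
\item $|a|\ge f(a)/(2n)$, and in particular $a\ne0$;
\item $\phi_{V'}(u,a)\ge2f(a)$ for all $V'\in\cV\setminus\{V\}$ with $\dim V'=\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:K}, for all $u\in B_0$, $a\in\fa$ and $V\in\cV$ we have
\begin{equation}\label{e:lower}
\phi_V(u,a)\ge-\tfrac12K-n|a|+f(a)\ge\tfrac12f(a)-n|a|.
\end{equation}
This gives (1). For (2), let $k=\dim V$. The subspaces $V\cap V'$ and $V+V'$ have dimensions $k-l$ and $k+l$ for some $l\ge1$, and
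\begin{equation*}
2k(n-k)-(k-l)(n-k+l)-(k+l)(n-k-l)=2l^2.
\end{equation*}
So \eqref{e:submod} and \eqref{e:crit} show that, at the point $(u,a)$,
\begin{equation*}
\phi_{V'}=\phi_V+\phi_{V'}\ge\phi_{V\cap V'}+\phi_{V+V'}+2l^2f(a)\ge2f(a).
\end{equation*}

Now suppose that $F_\br^+u\Lambda$ is unbounded, and put $\Phi(b)=\min_{V\in\cV}\phi_V(u,b)$. The minimum is attained by discreteness, $\Phi$ is continuous by \eqref{e:lip}, and $\Phi(0)>0$ by \eqref{e:lower}. By Mahler's criterion, for some $t\ge0$ the lattice $e^{t\br}u\Lambda$ has a nonzero vector shorter than $e^{-(n-1)K}$, so $\Phi(t\br)<0$. Let $a$ be a point of least norm in the nonempty closed set $\{b\in\cC:\Phi(b)\le0\}$. Then $a\neq0$. If $b\in\cC$ and $|b|\le|a|$, then $\Phi(sb)>0$ for $0\le s<1$, and hence $\Phi(b)\ge0$. In particular $\Phi(a)=0$, and any $V$ attaining this minimum gives a critical triple.
\end{proof}

\subsection{Attaching polynomials}
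Let $V\in\cV$ have dimension $k$. The coordinates of $uw_V$ in the standard basis of $\bigwedge^k\RR^n$ are polynomials in $u\in U$ of degree at most $k$. Let $P_V$ be the product of those which are not identically zero. Then $P_V\ne0$ and $\deg P_V\le n2^n$.

\begin{lemma}\label{l:near}
If $(u,a,V)$ is critical, then $\dist(u,Z(P_V))\le2n\|u\|e^{-|a|}$.
\end{lemma}

\begin{proof}
Put $w=e^auw_V$, $W=e^auV$ and $k=\dim V$. Let $p_i$ be the squared length of the orthogonal projection of the standard basis vector $\be_i$ onto $W$. If $v_1,\dots,v_k$ is any orthonormal basis of $W$, then
\begin{equation*}
w=\pm\|w\|\,v_1\wedge\dots\wedge v_k,\qquad p_i=\sum_l\langle v_l,\be_i\rangle^2,\qquad\sum_ip_i=k.
\end{equation*}
For $b\in\fa$ it follows that
\begin{equation}\label{e:der}
\frac{d}{ds}\Big|_{s=0}\log\|e^{sb}w\|=\sum_l\langle\diag(b)v_l,v_l\rangle=\sum_ib_ip_i.
\end{equation}

Let $S_+$ and $S_-$ be the sets of indices at which $a_i$ is largest and smallest, respectively. They are disjoint because $a\ne0$. Consider the two vectors
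\begin{equation*}
b=\sum_{j\in S_-}\Big(\be_j-\frac1n\mathbf1\Big)\qquad\text{and}\qquad b=-\sum_{i\in S_+}\Big(\be_i-\frac1n\mathbf1\Big),
\end{equation*}
where $\mathbf1=(1,\dots,1)$. Both lie in $\fa$ and have $|b|=1$. Up to a common shift, adding $sb$ to $a$ raises the smallest coordinates by $s$ in the first case, and lowers the largest ones by $s$ in the second. So for small $s>0$ we have $a+sb\in\cC$ and $|a+sb|=|a|-s$, whence $\phi_V(u,a+sb)\ge0=\phi_V(u,a)$. By \eqref{e:lip}, the derivative \eqref{e:der} is therefore at least $-\frac1{2n}$ in both cases:
\begin{equation*}
\sum_{j\in S_-}\Big(p_j-\frac kn\Big)\ge-\frac1{2n},\qquad\sum_{i\in S_+}\Big(\frac kn-p_i\Big)\ge-\frac1{2n}.
\end{equation*}
As $1\le k\le n-1$, there are $j\in S_-$ and $i\in S_+$ with
\begin{equation*}
p_j\ge\frac1{2n},\qquad1-p_i\ge\frac1{2n}.
\end{equation*}

Since $a\in\cC$ and $a_i-a_j=|a|>0$, we have $r_i>r_j$. Hence the points
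\begin{equation*}
u_s=(\Id+se^{-|a|}E_{ij})u\qquad(s\in\RR)
\end{equation*}
lie in $U$. Choose the orthonormal basis of $W$ so that $v_2,\dots,v_k$ are orthogonal to $\be_j$. Then $\langle v_1,\be_j\rangle^2=p_j$, and
\begin{equation*}
e^au_sw_V=(\Id+sE_{ij})w=w+sw',\qquad w'=\pm\|w\|\sqrt{p_j}\;\be_i\wedge v_2\wedge\dots\wedge v_k.
\end{equation*}
The distance from $\be_i$ to the span of $v_2,\dots,v_k$ is at least $\dist(\be_i,W)=\sqrt{1-p_i}$. Thus $\|w'\|\ge\|w\|/(2n)$, and so some coordinate, indexed by $J$ say, satisfies $w'_J\ne0$ and $|w_J|\le2n|w'_J|$. As $e^a$ is diagonal, the $J$-th coordinate of $u_sw_V$ is a fixed positive multiple of $w_J+sw'_J$. It is not identically zero, and it vanishes at some $s$ with $|s|\le2n$. For this $s$ we have $u_s\in Z(P_V)$ and $\|u_s-u\|\le2n\|u\|e^{-|a|}$.
\end{proof}

\section{A subdivision}\label{s:sub}

Fix $\beta\in(0,\frac13)$. Put $N=(7n^4)^n$, and let $\theta$ be given by Lemma \ref{l:poly} for $D=n2^nN$. Let $\kappa\ge1$ be an upper bound for $\|u\|$ and $\|u^{-1}\|$ on $B_0$. Choose first $T$, and then $K$ satisfying \eqref{e:K}, such that
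\begin{equation}\label{e:const}
e^T\ge\max\{\rho_0^{-1},(\beta\theta)^{-1},2n\kappa\},\qquad K\ge6nT.
\end{equation}
For an integer $m\ge1$, let $q=q(m)\in\{1,2,4,\dots\}$ be the largest power of $2$ dividing $m$. Let $\sB_m$ be the family of closed balls in $B_0$ with radius in $(\beta e^{-mT},e^{-mT}]$, and put
\begin{equation*}
\cC_m=\{a\in\cC:\ qK\le f(a)<2qK,\ \ (m+2)T\le|a|\le(m+4q)T\}.
\end{equation*}
In round $m$ Alice will deal with $\cC_m$. So the farther a region is from the flow, the less often she attends to it.

\begin{lemma}\label{l:cover}
If $(u,a,V)$ is critical, then $a\in\cC_m$ for some $m\ge1$.
\end{lemma}

\begin{proof}
Let $q\ge1$ be the power of $2$ with $qK\le f(a)<2qK$. By Lemma \ref{l:crit}(1) and \eqref{e:const}, we have $|a|\ge3qT\ge(q+2)T$. Let $m$ be the largest odd multiple of $q$ with $(m+2)T\le|a|$. Then $m\ge1$, $q(m)=q$, and $|a|<(m+2q+2)T\le(m+4q)T$.
\end{proof}

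\section{Proof of Theorem \ref{main3}}\label{s:proof}

We first show that each round involves only boundedly many subspaces.

\begin{proposition}\label{p:count}
For $m\ge1$ and $B\in\sB_m$, the set
\begin{equation*}
\cV_m(B)=\{V\in\cV:(u,a,V)\text{ is critical for some }u\in B,\ a\in\cC_m\}
\end{equation*}
has at most $N$ elements.
\end{proposition}

\begin{proof}
Write $q=q(m)$, and choose one such triple for each member of $\cV_m(B)$. Let $(u,a,V)$ and $(u',a',V')$ be two of the chosen triples, with $V\ne V'$ and $\dim V=\dim V'$. We have $e^au=ge^au'$, where
\begin{equation*}
g=\Id+e^a(u-u')u'^{-1}e^{-a}.
\end{equation*}
Conjugation by $e^a$ multiplies each matrix entry by at most $e^{|a|}$. So the operator norm of $g$ is at most
\begin{equation*}
1+e^{(m+4q)T}\cdot2e^{-mT}\kappa\le3\kappa e^{4qT}\le e^{5qT},
\end{equation*}
and on any exterior power it is at most $e^{5nqT}\le e^{qK}$. Using Lemma \ref{l:crit}(2), then \eqref{e:lip} and $\phi_{V'}(u',a')=0$, we get
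\begin{equation*}
2qK\le2f(a)\le\phi_{V'}(u,a)\le\phi_{V'}(u',a)+qK\le n|a-a'|+qK.
\end{equation*}
Hence $|a-a'|\ge qK/n$. On the other hand, every $a\in\cC_m$ satisfies
\begin{equation*}
|a-mT\br|\le\big|a-|a|\br\big|+4qT\le2n^3qK+4qT\le3n^3qK.
\end{equation*}
By comparison of volumes in the $(n-1)$-dimensional normed space $\fa$, a ball of radius $3n^3qK$ contains at most $(6n^4+1)^{n-1}$ points with mutual distances at least $qK/n$. There are $n-1$ possible dimensions, so $\#\cV_m(B)\le(n-1)(6n^4+1)^{n-1}\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Since $\rho_0\ge e^{-T}$, Alice can begin by waiting for a ball $B^{(1)}\in\sB_1$. Round $m$ starts from a ball $B^{(m)}\in\sB_m$. By Proposition \ref{p:count},
\begin{equation*}
P_m=\prod_{V\in\cV_m(B^{(m)})}P_V
\end{equation*}
is a nonzero polynomial of degree at most $D$ (an empty product being $1$). Using Lemma \ref{l:poly}, Alice forces a ball whose radius and whose distance from $Z(P_m)$ both exceed $\theta\beta e^{-mT}\ge e^{-(m+1)T}$. She ends the round by waiting for a ball $B^{(m+1)}\in\sB_{m+1}$.

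The balls shrink to a point $u$. Suppose that $F_\br^+u\Lambda$ is unbounded. By Lemmas \ref{l:crit} and \ref{l:cover}, there is a critical triple $(u,a,V)$ with $a\in\cC_m$ for some $m\ge1$. As $u\in B^{(m)}$, the polynomial $P_V$ divides $P_m$. Lemma \ref{l:near} and \eqref{e:const} now give
\begin{equation*}
e^{-(m+1)T}<\dist(u,Z(P_m))\le\dist(u,Z(P_V))\le2n\kappa e^{-(m+2)T}\le e^{-(m+1)T},
\end{equation*}
which is absurd. So $u\Lambda\in E(F_\br^+)$, and Alice wins.
\end{proof}

\section{Proof of main theorems}\label{s:main}

What remains are standard reductions, as in \cite[Section 6]{AGK} and \cite[Section 6]{GW}. By the real Jordan decomposition, a one-parameter subgroup which is diagonalizable over $\CC$ has the form $g_t=k_td_t$. Here $\{k_t\}$ and $\{d_t\}$ are commuting one-parameter subgroups of $G$, the first relatively compact and the second diagonalizable over $\RR$. Replacing $g_t$ by $d_t$ changes none of $E(F)$, $E(F^+)$ and $H(F^+)$. The group $\{d_t\}$ is nontrivial because $F$ is not relatively compact. After rescaling time by a positive factor, we may therefore assume that
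\begin{equation*}
g_t=ce^{t\br}c^{-1},\qquad\text{with }c\in G,\ \br\in\fa,\ |\br|=1.
\end{equation*}

\begin{proof}[Proof of Theorem \ref{main2}]
The map $u\mapsto cuc^{-1}$ is a diffeomorphism from $U$ onto $H(F^+)$, and $cuc^{-1}\Lambda\in E(F^+)$ if and only if $uc^{-1}\Lambda\in E(F_\br^+)$. Apply Theorem \ref{main3} to the lattice $c^{-1}\Lambda$, and use Lemma \ref{l:haw}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We have $E(F)=c\big(E(F_\br^+)\cap E(F_{-\br}^+)\big)$. By Lemma \ref{l:haw}(1), it is enough to show that $E(F_\br^+)$ is HAW on $\ggm$ for every $\br\in\fa$ of norm $1$. Consider the closed subgroup
\begin{equation*}
Q=\{g\in G:g_{ij}=0\text{ whenever }r_i>r_j\}.
\end{equation*}
Its Lie algebra is complementary to that of $U$. Hence for any $\Lambda\in\ggm$, the map $(g,u)\mapsto gu\Lambda$ is a diffeomorphism from an open neighborhood $\Omega_Q\times\Omega_U$ of the identity in $Q\times U$ onto an open neighborhood of $\Lambda$. For $g\in Q$ the set $\{e^{t\br}ge^{-t\br}:t\ge0\}$ is relatively compact in $G$. So the preimage of $E(F_\br^+)$ under this diffeomorphism is
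\begin{equation*}
\Omega_Q\times\{u\in\Omega_U:u\Lambda\in E(F_\br^+)\}.
\end{equation*}
This set is HAW on $\Omega_Q\times\Omega_U$ by Theorem \ref{main3} and parts (2) and (3) of Lemma \ref{l:haw}. Since $\Lambda$ was arbitrary, parts (1) and (2) of that lemma show that $E(F_\br^+)$ is HAW on $\ggm$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J. An, \emph{2-dimensional badly approximable vectors and Schmidt's game}, Duke Math. J. \textbf{165} (2016), 267--284.

\bibitem{AGK} J. An, L. Guan and D. Kleinbock, \emph{Bounded orbits of diagonalizable flows on $\SL_3(\RR)/\SL_3(\ZZ)$}, Int. Math. Res. Not. IMRN (2015), no. 24, 13623--13652.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on finite volume homogeneous spaces}, Invent. Math. \textbf{187} (2012), 37--59.

\bibitem{BNY} V. Beresnevich, E. Nesharim and L. Yang, \emph{$\Bad(\mathbf w)$ is hyperplane absolute winning}, Geom. Funct. Anal. \textbf{31} (2021), 1--33.

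\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 319--339.

\bibitem{BFS} R. Broderick, L. Fishman and D. Simmons, \emph{Badly approximable systems of affine forms and incompressibility on fractals}, J. Number Theory \textbf{133} (2013), 2186--2205.

\bibitem{Da} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem{EM} A. Eskin and G. Margulis, \emph{Recurrence properties of random walks on finite volume homogeneous manifolds}, in: Random walks and geometry, de Gruyter, Berlin, 2004, 431--444.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. (2) \textbf{147} (1998), 93--141.

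\bibitem{FKMS} L. Fishman, D. Kleinbock, K. Merrill and D. Simmons, \emph{Intrinsic Diophantine approximation on manifolds: general theory}, Trans. Amer. Math. Soc. \textbf{370} (2018), 577--599.

\bibitem{GW} L. Guan and W. Wu, \emph{Bounded orbits of certain diagonalizable flows on $SL_n(\RR)/SL_n(\ZZ)$}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4661--4681.

\bibitem{GY} L. Guan and J. Yu, \emph{Weighted badly approximable vectors and games}, arXiv:1509.08050.

\bibitem{Kl} D. Kleinbock, \emph{Flows on homogeneous spaces and Diophantine properties of matrices}, Duke Math. J. \textbf{95} (1998), 107--124.

\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. (N.S.) \textbf{10} (2004), 479--523.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996), 141--172.

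\bibitem{KW} D. Kleinbock and B. Weiss, \emph{Values of binary quadratic forms at integer points and Schmidt games}, Contemp. Math. \textbf{631} (2015), 77--92.

\bibitem{S1} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{S2} W. M. Schmidt, \emph{Badly approximable systems of linear forms}, J. Number Theory \textbf{1} (1969), 139--154.

\bibitem{Wu1} C. Wu, \emph{$\Bad(\br;\mathbf s)$ is hyperplane absolute winning}, preprint (2026), arXiv:2609.22016.

\bibitem{Wu2} C. Wu, \emph{Bounded orbits on homogeneous spaces and bounded geodesics on locally symmetric spaces}, preprint (2026), arXiv:2610.24979.

\end{thebibliography}

\end{document}
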